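\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title[Phase transition for the stochastic critical C-F model]{Phase transition and critical window for the stochastic critical Coagulation-Fragmentation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The particle system behind the critical coagulation-fragmentation equation, with multiplicative coagulation and constant fragmentation kernels, has no detailed balance. We determine its stationary state for every mass $m$ as the number $N$ of monomers tends to infinity. The number of clusters is asymptotic to $(1-m)N$ for $m<1$, to an explicit multiple of $N^{3/4}$ for $m=1$, and to $C(m)N^{2/(2m+1)}$ for $m>1$. The last statement proves a prediction of Ben-Naim and Krapivsky. The transition takes place in a window of width $N^{-1/4}$, whose scaling function we compute. For $m>1$, all the mass sits in macroscopic clusters, and their sizes converge to the unique invariant law of a split-merge process. The main tool is a monotone coupling that yields concentration of the Bernstein transform.
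\end{abstract}

\maketitle

\section{Introduction}

We study the finite particle system behind the coagulation-fragmentation equation (C-F)
\begin{equation}\label{eq:cf}
\frac{dc_k}{dt}=\frac12\sum_{j=1}^{k-1}j(k-j)c_jc_{k-j}-kc_k\sum_{j\ge1}jc_j-\frac{k-1}{2}c_k+\sum_{j>k}c_j\,,\qquad k\ge1\,.
\end{equation}
Here, $c_k(t)$ is the density of clusters of size $k$, and the coagulation and fragmentation kernels are
\[
a(s,\hat s)=s\hat s\,,\qquad b(s,\hat s)=1\,.
\]
These kernels are critical. The two mechanisms have the same scaling, so the outcome of their competition depends on the mass $m=\sum_k kc_k(0)$.

The threshold $m=1$ was predicted in~\cite{VZ}; see also~\cite{ELMP}. For continuous sizes, global mass-conserving solutions do not exist when $m>1$~\cite{BLL,TV1}. They were constructed for small $m$ in~\cite{Lau} and for $m<1/2$ in~\cite{TV1}, and the remaining range is treated in the recent preprint~\cite{Van}. The discrete equation~\eqref{eq:cf} is studied in~\cite{JT}. For $m>1$, Tran and Van~\cite{TV2} constructed a mass-conserving solution of the continuous equation on a bounded time interval. The following particle system, in contrast, conserves mass for every $m$ and for all time.

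\begin{definition}\label{def:chain}
Fix $N\ge2$ and $m>0$. A state is a partition $\xi=(s_1\ge\dots\ge s_n)$ of $N$ into positive integers, called clusters. Each pair of clusters $i<j$ merges at rate $ms_is_j/N$. For each $i$ and each $1\le k<s_i$, the cluster $s_i$ splits into $k$ and $s_i-k$ at rate $1/2$.
\end{definition}

Let $n_k$ be the number of clusters of size $k$. Then~\eqref{eq:cf} is the rate equation for $mn_k/N$. The chain is irreducible. We write $\PP$ and $\E$ for its stationary law and expectation, with a subscript $m$ when needed.

\begin{question*}
In which state does a large finite system settle, and how does this state change as $m$ crosses $1$?
\end{question*}

Ben-Naim and Krapivsky~\cite{BK} studied this question by formal asymptotics and simulation; their fragmentation rate is $1/m$ in our notation. For $m>1$ they predicted a ``non-thermodynamic'' phase, with about $N^\gamma$ clusters and a size distribution decaying like $k^{-1-\gamma}$, where the exponent
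\begin{equation}\label{eq:gamma}
\gamma=\gamma(m)=\frac{2}{2m+1}
\end{equation}
varies continuously with the mass. As far as we know, this has not been proved. The classical results on equilibria of such chains rely on detailed balance (see, e.g.,~\cite{DGG}), which fails for these kernels.

The system with continuous sizes is also needed. By scaling, it does not depend on $N$. Its state space is
\[
\Omega=\Big\{y=(y_1\ge y_2\ge\dots\ge0):\ \sum_i y_i=1\Big\}\subset\ell^1\,.
\]
In the \emph{split-merge process} on $\Omega$, each pair $i<j$ merges at rate $my_iy_j$, and each part $y_i$ splits at a uniform point at rate $y_i/2$.

For $x\ge0$, let
\[
F(x)=\frac1N\sum_i\big(1-e^{-xs_i}\big)\,,\qquad M(x)=F'(x)=\frac1N\sum_i s_ie^{-xs_i}
\]
be the Bernstein transform of the state and its derivative. The mean size of the cluster of a randomly chosen monomer is $\chi=N^{-1}\sum_i s_i^2$. For random variables, $Z_N\sim a_N$ means that $Z_N/a_N\to1$ in probability. Set
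\[
c_*=\frac{9\,\Gamma(2/3)}{2\,\Gamma(1/3)^2}=0.849\ldots\,.
\]
Our first theorem gives the phase diagram.

\begin{theorem}\label{t:main}
Fix $m>0$ and let $N\to\infty$. The following statements hold in probability under the stationary law.
\begin{enumerate}
\item[(i)] If $m<1$, then $n\sim(1-m)N$ and $s_1=N^{o(1)}$. Moreover, $mn_k/N\to c_k$ for each $k$, where $(c_k)$ is the unique stationary solution of~\eqref{eq:cf} with mass $m$.
\item[(ii)] If $m=1$, then $n\sim(c_*N)^{3/4}$ and $s_1=N^{3/4+o(1)}$.
\item[(iii)] If $m>1$, then $n\sim C(m)N^{\gamma}$, with $C(m)\in(0,\infty)$ given by~\eqref{eq:C}.
\end{enumerate}
For $m\ge1$ and each $k\ge 1$,
\begin{equation}\label{eq:w}
\frac{n_k}{n}\to w_k=\frac{2\gamma}{2k+\gamma}\prod_{j=1}^{k-1}\frac{2j-\gamma}{2j+\gamma}\,.
\end{equation}
\end{theorem}

The weights $w_k$ sum to $1$ and are of order $k^{-1-\gamma}$. Thus (iii) and~\eqref{eq:w} confirm the predictions of~\cite{BK}. The exponent $\gamma$ tends to $2/3$ as $m\downarrow1$, whereas the exponent at $m=1$ is $3/4$. The next theorem describes the whole crossover. Throughout the paper,
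\[
\nu=\frac{\E n}{N}\,,\qquad \ell=\E\chi\,.
\]

\begin{theorem}\label{t:window}
Let $N\to\infty$ and $m=m_N\to1$, with $\gamma=\gamma(m_N)$. Then $n\sim\nu N$, $\chi\sim\ell$, and
\begin{equation}\label{eq:state}
\nu=1-m+\frac{m\ell}{N}\,,\qquad \nu\,\ell^{1-\gamma}\to c_*\,.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item[(i)] If $(m-1)N^{1/4}\to-\infty$, then $n\sim(1-m)N$ and $\chi\sim c_*^3(1-m)^{-3}$.
\item[(ii)] If $(m-1)N^{1/4}\to\delta\in\mathbb R$, then $n\sim hN^{3/4}$ and $\chi\sim(h+\delta)N^{3/4}$, where $h$ is the unique positive root of
\[
h^3(h+\delta)=c_*^3\,.
\]
\item[(iii)] If $(m-1)N^{1/4}\to+\infty$, then $n\sim c_*(m-1)^{-1/3}N^{\gamma}$ and $\chi\sim(m-1)N$.
\end{enumerate}
In all cases, $\PP\big(\chi\le s_1\le\ell(N/\ell)^\epsilon\big)\to1$ for every $\epsilon>0$. For every $X>0$, $M(X/\ell)$ converges in probability to the root $q(X)\in(0,1)$ of $1-q=Xq^3$.
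\end{theorem}

The function $q$ is the derivative of a stationary solution, with $m=1$, of the Hamilton-Jacobi equation of~\cite{TV1,MTV}. Those solutions form a family of dilates of one profile, and Theorem~\ref{t:window} says which dilate the finite system selects. The scale $(1-m)^{-3}$ appears formally in~\cite{BK}. We have not found the exponent $3/4$ or the window in the literature.

The last theorem says where the mass is when $m>1$.

\begin{theorem}\label{t:gel}
The split-merge process has an invariant probability measure on $\Omega$ if and only if $m>1$. In that case the invariant measure $\Pi_m$ is unique, and $\int\sum_iy_i^2\,d\Pi_m=1-1/m$. Moreover, the stationary law of $(s_1/N,s_2/N,\dots)$ converges weakly to $\Pi_m$ in $\ell^1$ as $N\to\infty$.
\end{theorem}

So the particle system with continuous sizes has an equilibrium exactly in the range $m>1$, where the equation has no global mass-conserving solution. We do not have a closed form for $\Pi_m$ or $C(m)$, and we do not determine the factor $N^{o(1)}$ in the size of the largest cluster.

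We use the Bernstein transform as in~\cite{TV1,TV2,JT}. The mean of $F$ solves a stationary Hamilton-Jacobi equation up to two error terms, one of which is the variance of $M$. The new ingredient is a coupling in which two states that differ by one split continue to differ by at most one split. It exists because both rates are additive in the sizes. It shows that the chain is monotone, and it controls the variance of $M$ down to the scale of the largest clusters. Matching the fragments of two coupled partitions is an idea of Schramm~\cite{Sch}, who used it for the reversible split-merge process whose equilibrium is the Poisson-Dirichlet law (see also~\cite{DMZZ}). The passage from contraction along edges to mixing and concentration follows~\cite{BD,Oll}.

\subsection*{Outline of the paper}
Section~\ref{sec:coupling} constructs the coupling and derives the concentration estimates. Section~\ref{sec:ode} contains the equation for the Bernstein transform. Theorems~\ref{t:window}, \ref{t:gel} and~\ref{t:main} are proved in Sections~\ref{sec:window}, \ref{sec:super} and~\ref{sec:main}, respectively. A moment bound used in Section~\ref{sec:window} is proved in the Appendix.

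\section{A monotone coupling}\label{sec:coupling}

In this section, $N$ and $m$ are fixed. Write the generator as $\cL=m\cL_C+\cL_F$, where $\cL_C$ and $\cL_F$ do not depend on $m$, and let $P_t=e^{t\cL}$. The total jump rate is at most $(m+1)N/2$. We use the notation
\[
\phi_x(s)=1-e^{-xs}\,,\qquad S(x)=2\sinh(x/2)\,.
\]

An \emph{edge} is a triple $e=(\zeta;b,b')$, where $b,b'\ge1$ and $\zeta$ is a possibly empty partition of $N-b-b'$. It joins the states $e^-=\zeta\cup\{b+b'\}$ and $e^+=\zeta\cup\{b,b'\}$. Every jump of the chain runs along an edge. Put
\[
\nabla f(e)=f(e^+)-f(e^-)\,,\qquad\|\nabla f\|=\max_e|\nabla f(e)|\,,
\]
and call $f$ \emph{increasing} if $\nabla f\ge0$.

Let $e_t=(\zeta_t;b_t,b_t')$ be the Markov chain on edges with the following moves.
\begin{enumerate}
\item[(a)] The clusters of $\zeta$ merge and split as in Definition~\ref{def:chain}.
\item[(b)] The cluster $b$ absorbs each cluster $s$ of $\zeta$ at rate $mbs/N$, and likewise for $b'$.
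\item[(c)] For each $1\le k<b$, at rate $1/2$, $b$ is replaced by $k$ and a cluster $b-k$ is added to $\zeta$. The same holds for $b'$.
\item[(d)] The chain is killed at rate $1/2+mbb'/N$.
\end{enumerate}
Let $\tau$ be the killing time, and let $\mathbf E_e$ be the expectation for the chain started at $e$.

\begin{lemma}\label{lem:coupling}
For every function $f$, edge $e$ and $t\ge0$,
\begin{equation}\label{eq:intertwine}
\nabla P_tf(e)=\mathbf E_e\big[\nabla f(e_t);\,t<\tau\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
We view the killing as two separate moves. At rate $1/2$, the state $e^-$ jumps to $e^+$. At rate $mbb'/N$, the state $e^+$ jumps to $e^-$. After either move, the two states evolve together. It suffices to check that both are copies of the chain of Definition~\ref{def:chain}.

For $e_t^+$, this can be read off from the list of moves. In $e_t^-$, the cluster $b+b'$ absorbs $s$ at the correct rate $m(b+b')s/N$. Picture this cluster as a segment of length $b$ followed by one of length $b'$. The moves (c) for $b$ cut it at the positions $1,\dots,b-1$, and those for $b'$ cut it at $b+1,\dots,b+b'-1$. The first killing move cuts it at $b$. Each position is therefore cut at rate $1/2$, as required.
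\end{proof}

\begin{lemma}\label{lem:general}
Let $f$ be a function of the state, and let $V(f)=\frac{m+1}{2}N\int_0^\infty\|\nabla P_tf\|^2\,dt$.
\begin{enumerate}
\item[(i)] We have $\|\nabla P_tf\|\le e^{-t/2}\|\nabla f\|$. If $f$ is increasing, so is $P_tf$.
\item[(ii)] We have $\Var f\le V(f)\le\frac{m+1}2N\|\nabla f\|^2$. If $|\theta|\,\|\nabla f\|\le1$, then $\log\E e^{\theta(f-\E f)}\le\theta^2V(f)$.
\item[(iii)] If $f$ is increasing, then $m\mapsto\E_mf$ is nonincreasing, and
\begin{equation}\label{eq:russo}
\Var_mf\le-2m\,\|\nabla f\|\,\partial_m\E_mf\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:intertwine}, since the killing rate is at least $1/2$.

Let $g=P_tf$. Below, sums run over the jumps from the current state, $\kappa$ is the rate of a jump, and $\Delta g$ is the increment of $g$. Since $\E\cL(g^2)=\E\cL(e^{\theta g})=0$,
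\[
\frac{d}{dt}\E g^2=-\E\sum\kappa\,(\Delta g)^2\,,\qquad
\frac{d}{dt}\E e^{\theta g}=-\E\Big[e^{\theta g}\sum\kappa\,\big(e^{\theta\Delta g}-1-\theta\Delta g\big)\Big]\,.
\]
We have $e^v-1-v\le v^2$ for $|v|\le1$, and $g\to\E f$ as $t\to\infty$. Integrating the derivatives of $\E g^2$ and $\log\E e^{\theta g}$ over $(0,\infty)$ gives (ii).

For (iii), the stationary law $\pi$ is smooth in $m$, and differentiating $\pi\cL=0$ gives $(\partial_m\pi)\cL=-\pi\cL_C$. We apply this to $\int_0^\infty(P_tf-\E f)\,dt$, whose image under $\cL$ is $\E f-f$, and obtain
\[
\partial_m\E_mf=\int_0^\infty\E\big[\cL_CP_tf\big]\,dt\,.
\]
If $f$ is increasing, then $\cL_Cg\le0$, so the derivative is nonpositive. Moreover,
\[
\E\sum\kappa\,(\Delta g)^2\le\|\nabla f\|\,\E\big[\cL_Fg-m\cL_Cg\big]=-2m\|\nabla f\|\,\E\big[\cL_Cg\big]\,.
\]
Integrating in $t$ gives~\eqref{eq:russo}.
\end{proof}

\begin{remark}
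Any two states are joined by a path of at most $2N$ edges. By (i), the law at time $t$ is within total variation distance $2Ne^{-t/2}$ of the stationary law. Hence the limit theorems above also hold at any time $t\ge3\log N$, from any initial state.
\end{remark}

Lemma~\ref{lem:general}(i) is too crude for small $x$, because clusters of size $1/x$ evolve on the time scale $x$. The next estimate has the right scaling.

\begin{proposition}\label{prop:conc}
For each $x>0$, the function $M(x)$ is increasing. If $m\le5/4$ and $0<r\le1$, then
\begin{equation}\label{eq:conc}
\Var M(x)\le\frac{18}{Nx}\,,\qquad \PP\big(|M(x)-\E M(x)|\ge r\big)\le2e^{-Nxr^2/72}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=NxM(x)$ and $G_x(e)=\phi_x(b)\phi_x(b')$. Then $\nabla(NF(x))=G_x$, so $\nabla f=x\,\partial_xG_x$. Since $0\le x\,\partial_x\phi_x\le\phi_x$, we get
\begin{equation}\label{eq:gradM}
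0\le\nabla f\le2G_x\,.
\end{equation}
In particular, $M(x)$ is increasing.

We now apply the generator of the edge chain to $G_x$. The moves (b) and (c) of the cluster $b$ change $\phi_x(b)$ at the mean rates
\begin{gather*}
\sum_{s\in\zeta}\frac{mbs}{N}e^{-xb}\phi_x(s)\le m\,\partial_x\phi_x(b)\,,\\
\frac12\sum_{k=1}^{b-1}\big(\phi_x(k)-\phi_x(b)\big)=\frac12\Big(\partial_x\phi_x(b)-\frac{\phi_x(b)}{e^x-1}\Big)\,.
\end{gather*}
We add the same terms for $b'$ and use that the killing rate is at least $1/2$. The generator applied to $G_x$ is then at most
\[
\Big(m+\frac12\Big)\partial_xG_x-\Big(\frac1{e^x-1}+\frac12\Big)G_x=\frac1\gamma\,\partial_xG_x-\frac{S'(x)}{S(x)}G_x\,.
\]
Hence $\psi(t,x)=S(x)^{-\gamma}\mathbf E_e[G_x(e_t);t<\tau]$ satisfies $\partial_t\psi\le\gamma^{-1}\partial_x\psi$, and so $\psi(t,x)\le\psi(0,x+t/\gamma)$. Since $G_x\le1$ and $S(x)/x$ is increasing,
\[
\mathbf E_e\big[G_x(e_t);\,t<\tau\big]\le\Big(\frac{S(x)}{S(x+t/\gamma)}\Big)^{\gamma}\le\Big(1+\frac{t}{\gamma x}\Big)^{-\gamma}\,.
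\]
For $m\le5/4$ we have $\gamma\ge4/7$. By~\eqref{eq:intertwine} and~\eqref{eq:gradM},
\[
V(f)\le\frac{9N}{8}\cdot\frac{4\gamma x}{2\gamma-1}\le18Nx\,.
\]
As $\|\nabla f\|\le2$, Lemma~\ref{lem:general}(ii) with $\theta=\pm r/36$ gives~\eqref{eq:conc}.
\end{proof}

\section{The equation for the Bernstein transform}\label{sec:ode}

Let $u(x)=\E F(x)$. This function is bounded and concave, with $u(0)=0$ and $0\le u'\le u/x\le1$. Put $y_i=s_i/N$ and
\[
D(x)=\sum_iy_i^2\big(1-\phi_x(s_i)^2\big)\,,\qquad J(x)=m\,\E\big[M(x)^2+D(x)\big]\,.
\]
Both functions are nonnegative and nonincreasing in $x$. Since $t^2e^{-t}\le1-e^{-t}$ for $t\ge0$,
\begin{equation}\label{eq:D}
D(x)\le2\sum_iy_i^2e^{-xs_i}\le\frac{2F(x)}{Nx^2}\le\frac{2}{Nx}\,.
\end{equation}

\begin{lemma}\label{lem:ode}
For all $N$ and $m$,
\begin{gather}
\nu=1-m+m\ell/N\,,\label{eq:number}\\
(2m+1)u'(x)-\coth(x/2)\,u(x)+\nu=J(x)\quad\text{ for }x>0\,.\label{eq:main}
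\end{gather}
\end{lemma}

\begin{proof}
We use $\phi_x(s)+\phi_x(\hat s)-\phi_x(s+\hat s)=\phi_x(s)\phi_x(\hat s)$ and the identity
\[
\sum_{k=1}^{s-1}\phi_x(k)\phi_x(s-k)=s(1+e^{-xs})-\coth(x/2)\,\phi_x(s)\,.
\]
Since $\sum_iy_i\phi_x(s_i)=1-M$, they give
\begin{equation}\label{eq:LF}
2\cL F=1+M-\coth(x/2)F-m(1-M)^2+m\sum_iy_i^2\phi_x(s_i)^2\,.
\end{equation}
The left side has mean zero, and the last sum equals $\chi/N-D$. Letting $x\to\infty$ gives~\eqref{eq:number}. Inserting~\eqref{eq:number} into the mean of~\eqref{eq:LF} gives~\eqref{eq:main}.
\end{proof}

Equation~\eqref{eq:main} can be written as
\begin{equation}\label{eq:factor}
\big(uS^{-\gamma}\big)'=\frac\gamma2\,(J-\nu)\,S^{-\gamma}\,.
\end{equation}
If $m>1/2$, then $\gamma<1$ and $uS^{-\gamma}$ vanishes at $0$ and at $\infty$. In that case,
\begin{equation}\label{eq:integrated}
u(x)=\frac\gamma2\,S(x)^\gamma\int_x^\infty(\nu-J)S^{-\gamma}\,,\qquad
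\nu I_\gamma=\int_0^\infty JS^{-\gamma}\,,
\end{equation}
where
\[
I_\gamma=\int_0^\infty S^{-\gamma}=\frac{\Gamma(\gamma/2)\,\Gamma(1-\gamma)}{\Gamma(1-\gamma/2)}\,.
\]
On the other hand, $M^2\le M$ and~\eqref{eq:D} give, for every $m$,
\begin{equation}\label{eq:crude}
(m+1)u'-\coth(x/2)\,u+\nu\le\frac{2m}{Nx}\,.
\end{equation}

\begin{lemma}\label{lem:nu}
For all $N$ and $m$, we have $(1-m)_+\le\nu\le(1-m)_++(3m+2)/\log N$.
\end{lemma}

\begin{proof}
The lower bound follows from~\eqref{eq:number}. Let $v=u/x\in[0,1]$. Since $\coth(x/2)\le2/x+x/6$, inequality~\eqref{eq:crude} yields
\[
\nu\le(1-m)v-(m+1)xv'+\frac{x^2}{6}+\frac{2m}{Nx}\,.
\]
Divide by $x$ and integrate over $(1/N,1)$.
\end{proof}

\section{The critical window}\label{sec:window}

Throughout this section, $N\to\infty$, possibly along a subsequence, and $m=m_N\to1$. We may assume that $9/10\le m\le5/4$, so that $4/7\le\gamma\le5/7$. Constants $C$ do not depend on $N$. Define
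\begin{equation}\label{eq:L}
A=\frac\gamma2\,\nu I_\gamma\,,\qquad L=A^{-1/(1-\gamma)}\,.
\end{equation}
We show that $L$ is the scale of the clusters that carry the mass. By~\eqref{eq:integrated}, $u\le AS^\gamma$. In particular,
\begin{equation}\label{eq:upper}
u(x)\le2Ax^\gamma\quad\text{ and }\quad u'(x)\le2Ax^{\gamma-1}\qquad\text{ for }0<x\le1\,.
\end{equation}

\begin{lemma}\label{lem:scale}
We have $\nu\to0$, $L\to\infty$ and $L/N\to0$.
\end{lemma}

\begin{proof}
The first two limits follow from Lemma~\ref{lem:nu}. We have $u(x)\ge x-\ell x^2/2$ and $\ell\ge1$. Taking $x=1/\ell$ in~\eqref{eq:upper} gives $\ell^{1-\gamma}\ge1/(4A)$, so $L\le C\ell$. Finally, $\ell/N\to0$ by~\eqref{eq:number}.
\end{proof}

\begin{lemma}\label{lem:profile}
For each $X>0$, we have $u'(X/L)\to q(27X/8)$.
\end{lemma}

\begin{proof}
Let $U_N(X)=Lu(X/L)$. Then $U_N'$ is the Laplace transform of the probability measure
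\[
\varrho_N=\E\sum_iy_i\,\delta_{s_i/L}\,.
\]
By Helly's theorem, every subsequence has a further subsequence along which $U_N'$ converges on $(0,\infty)$ to a smooth function $p$ with values in $[0,1]$. Then $U_N\to U=\int_0^Xp$. We need to identify $p$.

By~\eqref{eq:conc} and~\eqref{eq:D},
\begin{equation}\label{eq:closure}
0\le J(x)-m\,u'(x)^2\le\frac{C}{Nx}\,.
\end{equation}
We put $x=X/L$ in~\eqref{eq:main} and use Lemma~\ref{lem:scale} to obtain
\begin{equation}\label{eq:limit}
3p-p^2=\frac{2U}{X}\,.
\end{equation}

Next, we find the behavior of $U$ at infinity. Let $0<x\le1$. We use~\eqref{eq:integrated}, \eqref{eq:upper} and~\eqref{eq:closure}, together with $u'\le2A$ on $[1,\infty)$ and $S(x)\ge x$. They give
\begin{align*}
0\le1-\frac{u(x)}{AS(x)^\gamma}&=\frac1{I_\gamma}\int_0^xS^{-\gamma}+\frac{\gamma}{2A}\int_x^\infty JS^{-\gamma}\\
&\le C\Big(x^{1-\gamma}+(Lx)^{\gamma-1}+\frac LN\,(Lx)^{-\gamma}\Big)\,.
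\end{align*}
Since $LA\,S(X/L)^\gamma\to X^{2/3}$, it follows that
\begin{equation}\label{eq:far}
0\le1-X^{-2/3}\,U(X)\le CX^{-1/3}\,.
\end{equation}

Differentiating~\eqref{eq:limit} gives $X(3-2p)p'=-p(1-p)$. By~\eqref{eq:far}, $p$ is not one of the constant solutions $0$ and $1$, so $0<p<1$ everywhere. Integration gives $1-p=\beta Xp^3$ for some $\beta>0$. Then $U(X)/X^{2/3}\to\frac32\beta^{-1/3}$ as $X\to\infty$, and~\eqref{eq:far} forces $\beta=27/8$.
\end{proof}

To pass from the profile to $\chi$, we need uniform integrability. Let $\mu_k=N^{-1}\sum_is_i^k$, so that $\chi=\mu_2$. The following bound is proved in the Appendix.

\begin{lemma}\label{lem:moments}
For each integer $k\ge2$, we have $\limsup_N L^{-k}\,\E\mu_{k+1}<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:window}]
We have $q(0+)=1$ and $q'(0+)=-1$. By Lemma~\ref{lem:profile}, $\varrho_N$ converges weakly to a probability measure with mean $27/8$. The second moments $L^{-2}\E\mu_3$ of $\varrho_N$ are bounded, so the means converge:
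\[
\ell/L\to27/8\,.
\]
By~\eqref{eq:L},
\[
\nu\,\ell^{1-\gamma}=\frac{2}{\gamma I_\gamma}\Big(\frac\ell L\Big)^{1-\gamma}\to\frac{9}{2I_{2/3}}=c_*\,.
\]
Together with~\eqref{eq:number}, this proves~\eqref{eq:state}.

Since $\ell\le N$, we have $\E n\ge N^{4/7}/C$. Also $\Var n\le2N$ by Lemma~\ref{lem:general}(ii). Hence $n\sim\nu N$.

The convergence in Lemma~\ref{lem:profile} is locally uniform, because the functions are monotone. Thus $\E M(X/\ell)\to q(X)$. As $\ell/N\to0$, estimate~\eqref{eq:conc} shows that $M(X/\ell)\to q(X)$ in probability. Moreover,
\[
\frac{\chi}{\ell}\ge\frac{1-M(X/\ell)}{X}\to q(X)^3\,,
\]
and $q(X)^3\to1$ as $X\to0$. Since $\chi/\ell$ has mean $1$, we conclude that $\chi\sim\ell$.

The inequality $\chi\le s_1$ always holds. By Lemma~\ref{lem:moments},
\[
\PP\big(s_1>\ell(N/\ell)^\epsilon\big)\le\frac{N\,\E\mu_{k+1}}{\ell^{k+1}(N/\ell)^{\epsilon(k+1)}}\le C\,(N/\ell)^{1-\epsilon(k+1)}\,,
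\]
which tends to $0$ if $k$ is large enough.

It remains to solve~\eqref{eq:state} in the three regimes. Note that $\gamma=2/3+O(|m-1|)$.

In case (i), $\nu\ge1-m$ and $\nu\log\nu\to0$, so $\ell\sim(c_*/\nu)^3$. Hence $\ell/N\le C(1-m)^{-3}/N=o(1-m)$, and $\nu\sim1-m$.

In case (ii), $(m-1)\log N\to0$, so $\nu^3\ell\to c_*^3$. With $h_N=\nu N^{1/4}$, this reads $h_N^3(h_N+\delta+o(1))\to c_*^3$. Hence $h_N\to h$ and $\ell N^{-3/4}\to h+\delta$.

In case (iii), $\ell\ge(m-1)N/m$ and $\gamma\le2/3$. Hence $\nu\le C((m-1)N)^{-1/3}=o(m-1)$. It follows that $\ell\sim(m-1)N$ and $\nu\sim c_*(m-1)^{-1/3}N^{\gamma-1}$.
\end{proof}

\section{The supercritical phase}\label{sec:super}

Let $\overline\Omega$ be the set of nonincreasing nonnegative sequences with sum at most $1$. It is compact in the product topology, and on $\Omega$ this topology agrees with that of $\ell^1$. By a \emph{polynomial} we mean a polynomial in the power sums $\sum_iy_i^k$ with $k\ge2$. Polynomials are continuous on $\overline\Omega$ and separate its points, so they are dense in $C(\overline\Omega)$.

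The generator of the split-merge process is
\[
\cA f(y)=m\sum_{i<j}y_iy_j\big(f(y^{i+j})-f(y)\big)+\frac12\sum_i\int_0^{y_i}\big(f(y^{i,v})-f(y)\big)\,dv\,.
\]
Here $y^{i+j}$ is obtained by merging $y_i$ and $y_j$, and $y^{i,v}$ by splitting $y_i$ into $v$ and $y_i-v$. The total jump rate is at most $(m+1)/2$, so $\cA$ is a bounded operator.

When a part splits into $b$ and $b'$, each power sum changes by a polynomial in $b,b'$ that is divisible by $bb'$. This has two consequences. First, $\cA$ maps polynomials to polynomials. Second, each polynomial $f$ satisfies
\begin{equation}\label{eq:poly}
|\nabla f(\zeta;b,b')|\le C_f\,bb'\,,
\end{equation}
where edges and $\nabla$ are defined as in Section~\ref{sec:coupling}, now with real sizes.

\begin{lemma}\label{lem:unique}
The split-merge process has at most one invariant probability measure $\Pi$ on $\Omega$. If $\Pi$ exists, then $\int\sum_iy_i^2\,d\Pi=1-1/m$, and in particular $m>1$.
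\end{lemma}

\begin{proof}
Let $Q_t=e^{t\cA}$. The coupling of Lemma~\ref{lem:coupling} applies with the following changes. In (b), the rate is $mbs$. In (c), $b$ is replaced by $v\in(0,b)$ at rate $dv/2$. In (d), the killing rate is $mbb'$. So~\eqref{eq:intertwine} holds for $Q_t$.

In the copy $e_t^+$, the killing is a merger involving the part $b_t$. Until its first merger, this part can only shrink, and it merges at rate at most $mb$. Therefore,
\[
m\int_0^T\mathbf E_e\big[b_tb_t';\,t<\tau\big]\,dt=\mathbf P_e(\tau\le T)\le\min(1,mbT)\,.
\]
Let $f$ be a polynomial and $f_T=T^{-1}\int_0^TQ_tf\,dt$. By~\eqref{eq:poly},
\begin{equation}\label{eq:cesaro}
|\nabla f_T(\zeta;b,b')|\le C_f\min\Big(\frac1{mT},b\Big)\,.
\end{equation}
The function $f_T$ is continuous on $\Omega$, being a uniform limit of polynomials.

Given $y\in\Omega$, start from $\mathbf 1=(1,0,\dots)$ and split off parts of sizes $y_2,y_3,\dots$ one at a time. The resulting partitions converge to $y$. Summing~\eqref{eq:cesaro} along this path gives
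\[
|f_T(y)-f_T(\mathbf 1)|\le C_f\sum_j\min\Big(\frac1{mT},y_j\Big)\,.
\]
The right side is at most $C_f$ and tends to $0$ as $T\to\infty$. If $\Pi$ is invariant, then $\int f\,d\Pi=\int f_T\,d\Pi$, and so $\int f\,d\Pi=\lim_{T\to\infty}f_T(\mathbf 1)$. This proves uniqueness.

Next, let $g=\sum_i\phi_X(y_i)$, which is bounded by $X$. As in~\eqref{eq:LF},
\[
2\cA g=1+\partial_Xg-\frac{2g}{X}-m(1-\partial_Xg)^2+m\sum_iy_i^2\phi_X(y_i)^2\,.
\]
On $\Omega$, both $\partial_Xg$ and $g/X$ lie in $[0,1]$ and tend to $0$ as $X\to\infty$. Since $\int\cA g\,d\Pi=0$, we get $1-m+m\int\sum_iy_i^2\,d\Pi=0$.
\end{proof}

In the rest of this section, $N\to\infty$ and $m=m_N\to m_\infty>1$, with $\gamma=\gamma(m_N)$. Allowing $m$ to vary will be useful in Section~\ref{sec:main}. Constants $C$ do not depend on $N$ or $x$.

\begin{lemma}\label{lem:decay}
There is $\eta>0$ such that, for large $N$ and $1/N\le x\le1$,
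\[
u'(x)\le C(Nx)^{\gamma-1}\,,\qquad J(x)\le C(Nx)^{\gamma-1-\eta}\,.
\]
\end{lemma}

\begin{proof}
Fix $m_0$ with $1<m_0<\min(5/4,m_\infty)$. Put $\gamma_0=2/(m_0+1)$ and $\eta=1-\gamma_0\in(0,1/9)$. Let $u_0=\E_{m_0}F$. By~\eqref{eq:crude},
\[
\big(u_0S^{-\gamma_0}\big)'\le\frac{2}{N}\,x^{-1-\gamma_0}\,.
\]
Integrating from $1/N$, where $u_0\le1/N$, gives $u_0'(x)\le u_0(x)/x\le C(Nx)^{-\eta}$. We apply~\eqref{eq:conc} with $r=(Nx)^{-\eta}$ and get
\[
\PP_{m_0}\big(M(x)>C(Nx)^{-\eta}\big)\le2e^{-(Nx)^{7/9}/72}\le C(Nx)^{-2}\,.
\]
The indicator of this event is increasing. By Lemma~\ref{lem:general}(iii), the same bound holds under $\PP_m$ as soon as $m\ge m_0$. Together with~\eqref{eq:D}, this yields
\begin{equation}\label{eq:Jbound}
J(x)\le C(Nx)^{-\eta}\,\frac{u(x)}{x}+C(Nx)^{-2}\,.
\end{equation}
By~\eqref{eq:factor}, the function $B=uS^{-\gamma}$ satisfies
\[
B'\le\frac{C}{x}(Nx)^{-\eta}B+CN^{-2}x^{-2-\gamma}\,,\qquad B(1/N)\le N^{\gamma-1}\,.
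\]
Gronwall's inequality gives $B\le CN^{\gamma-1}$ on $[1/N,1]$. Thus $u'\le u/x\le C(Nx)^{\gamma-1}$, and~\eqref{eq:Jbound} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:super}
The split-merge process with parameter $m_\infty$ has an invariant probability measure $\Pi_{m_\infty}$ on $\Omega$, and the law of $(s_i/N)_i$ converges weakly to it. Moreover, $N^{-\gamma}\E n\to C(m_\infty)\in(0,\infty)$, where
\begin{equation}\label{eq:C}
C(m)=\frac{m\,\Gamma(1-\gamma/2)}{\Gamma(\gamma/2)}\int\Big(\sum_{i\ne j}y_iy_j(y_i+y_j)^{\gamma-1}+2\sum_iy_i^{1+\gamma}\Big)\,d\Pi_m(y)
\end{equation}
with $\gamma=\gamma(m)$, the sums running over the nonzero parts.
\end{proposition}

\begin{proof}
Let $\Pi$ be a subsequential limit, on $\overline\Omega$, of the laws of $y=(s_i/N)_i$. We have
\[
M(X/N)=1-\sum_iy_i\phi_X(y_i)\,,\qquad D(X/N)=\sum_iy_i^2\big(1-\phi_X(y_i)^2\big)\,.
\]
The right sides are continuous on $\overline\Omega$, and the first is at least $1-\sum_iy_i$. By Lemma~\ref{lem:decay}, $\int(1-\sum_iy_i)\,d\Pi\le CX^{-1/3}$ for all $X\ge1$. Hence $\Pi(\Omega)=1$.

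Let $f$ be a polynomial, and let $\cA$ be the generator with parameter $m_\infty$. Comparing a Riemann sum with its integral, we see that $N^{-1}\cL f-\cA f=O(N^{-1}+|m-m_\infty|)$, uniformly in the state. Thus $\int\cA f\,d\Pi=0$. The finite signed measure $\Pi\cA$ annihilates all polynomials, so it vanishes, and $\Pi$ is invariant. By Lemma~\ref{lem:unique}, the whole sequence converges to $\Pi=\Pi_{m_\infty}$.

By~\eqref{eq:integrated},
\[
I_\gamma N^{-\gamma}\,\E n=\int_0^NJ(X/N)\big(NS(X/N)\big)^{-\gamma}\,dX+N^{1-\gamma}\int_1^\infty JS^{-\gamma}\,.
\]
Since $J$ is nonincreasing, Lemma~\ref{lem:decay} shows that the last term is $O(N^{-\eta})$. It also shows, with $J\le2m$, that the first integrand is at most $C\min(X^{-2/3},X^{-1-\eta})$. For fixed $X$,
\[
J(X/N)\to m_\infty\int\Big(\sum_{i\ne j}y_iy_je^{-X(y_i+y_j)}+2\sum_iy_i^2e^{-Xy_i}\Big)\,d\Pi\,.
\]
Dominated convergence and $\int_0^\infty e^{-Xv}X^{-\gamma}\,dX=\Gamma(1-\gamma)v^{\gamma-1}$ give the limit~\eqref{eq:C} and show that it is finite. It is clearly positive.
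\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gel}]
Combine Lemma~\ref{lem:unique} with Proposition~\ref{prop:super} for $m_N\equiv m$.
\end{proof}

\section{The number of clusters}\label{sec:main}

We now prove Theorem~\ref{t:main}. The counts $n_k$ satisfy
\begin{equation}\label{eq:nk}
\cL n_k=\frac{m}{2N}\sum_{j=1}^{k-1}j(k-j)\,n_j\big(n_{k-j}-\mathbf 1_{\{2j=k\}}\big)-\Big(mk\Big(1-\frac kN\Big)+\frac{k-1}{2}\Big)n_k+n-\sum_{j\le k}n_j\,.
\end{equation}
Since $\|\nabla n\|\le 1$ and $\|\nabla n_k\|\le2$, Lemma~\ref{lem:general}(ii) gives
\begin{equation}\label{eq:varn}
\Var n+\Var n_k\le3(m+1)N\,.
\end{equation}

\begin{lemma}\label{lem:small}
Let $m_N\to m_\infty\ge1$. Then $\E n_k/\E n\to w_k$ for each $k$, where $w_k$ is given by~\eqref{eq:w} with $\gamma=\gamma(m_\infty)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:window} and Proposition~\ref{prop:super}, $\E n\to\infty$ and $\nu\to0$. By~\eqref{eq:varn}, the mean of the first term on the right side of~\eqref{eq:nk} is at most
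\[
Ck^2\,\E[n^2]/N\le Ck^2(\nu\,\E n+1)=o(\E n)\,.
\]
Since $\E\cL n_k=0$, any subsequential limits $w_k$ of $\E n_k/\E n$ satisfy
\[
\Big(\frac k\gamma-\frac12\Big)w_k=1-\sum_{j\le k}w_j\,.
\]
The unique solution of this recursion is~\eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The case $m=1$.} Part (ii) is the case $\delta=0$ of Theorem~\ref{t:window}. As $\E n$ is of order $N^{3/4}$, the limit~\eqref{eq:w} follows from Lemma~\ref{lem:small} and~\eqref{eq:varn}.

\smallskip
\emph{The case $m>1$.} The means are given by Proposition~\ref{prop:super} and Lemma~\ref{lem:small}. The bound~\eqref{eq:varn} is not sufficient when $\gamma\le1/2$, so we use~\eqref{eq:russo} instead. Let $f_k=\sum_i\min(s_i,k)$. Then
\[
0\le\nabla f_k\le k\,,\qquad n=f_1\,,\qquad n_k=2f_k-f_{k-1}-f_{k+1}\,.
\]
It is enough to show that $\E|f_k-\E f_k|=o(N^\gamma)$ for each $k\ge1$.

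We integrate~\eqref{eq:russo} over $[m,m+(\log N)^{-2}]$ and use $\E_mf_k\le k\,\E_mn\le CN^\gamma$. This produces a point $m_N$ in that interval with
\[
\Var_{m_N}f_k\le CN^\gamma(\log N)^2\,.
\]
We have $N^{\gamma(m_N)-\gamma(m)}\to1$, and $f_k=kn-\sum_{j<k}(k-j)n_j$. So Proposition~\ref{prop:super} and Lemma~\ref{lem:small} give $\E_mf_k-\E_{m_N}f_k=o(N^\gamma)$.

By Lemma~\ref{lem:general}(iii), the law of $f_k$ under $\PP_m$ stochastically dominates its law under $\PP_{m_N}$. Realize these two laws by random variables $Z\ge Z'$. Then
\[
\E|Z-\E Z|\le2(\E Z-\E Z')+(\Var Z')^{1/2}=o(N^\gamma)\,.
\]
This proves (iii) and~\eqref{eq:w}.

\smallskip
\emph{The case $m<1$.} Lemma~\ref{lem:nu} and~\eqref{eq:varn} give $n\sim(1-m)N$. We claim that $\sup_N\E_m\mu_{k+1}<\infty$ for each $k\ge2$. Suppose not. The function $-\mu_{k+1}$ is increasing, so $\E_m\mu_{k+1}$ is nondecreasing in $m$. Hence, for large $j$, we can choose $N_j\uparrow\infty$ such that $\E\mu_{k+1}\ge j^{5k}$ for the parameters $N_j$ and $1-1/j$. Along this sequence $\nu\ge1/j$, so $L\le Cj^4$ by~\eqref{eq:L}. This contradicts Lemma~\ref{lem:moments}.

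The claim gives $\PP(s_1>N^\epsilon)\le CN^{1-\epsilon(k+1)}$, so $s_1=N^{o(1)}$. It also shows that any subsequential limits $c_k$ of $m\,\E n_k/N$ satisfy $\sum_kkc_k=m$ and $\sum_kc_k=m(1-m)$. By~\eqref{eq:nk} and~\eqref{eq:varn}, $(c_k)$ is a stationary solution of~\eqref{eq:cf}.

Finally, summing~\eqref{eq:cf} over $k$ shows that every stationary solution with mass $m$ has $\sum_kc_k=m(1-m)$. It is therefore determined by the recursion
\[
\Big(mk+\frac{k+1}{2}\Big)c_k=\frac12\sum_{j=1}^{k-1}j(k-j)c_jc_{k-j}+m(1-m)-\sum_{j<k}c_j\,.
\]
Thus $m\,\E n_k/N\to c_k$, and~\eqref{eq:varn} gives the convergence in probability.
\end{proof}

\appendix
\section{Moment bounds in the critical window}

We prove Lemma~\ref{lem:moments} in the setting of Section~\ref{sec:window}. The idea is that very large clusters carry little mass, so fragmentation dominates their coagulation.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
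Fix $k\ge2$. For $s,\hat s>0$,
\[
2s\hat s\,(s+\hat s)^{k-2}\le(s+\hat s)^k-s^k-\hat s^k\le2^k\big(s^{k-1}\hat s+s\hat s^{k-1}\big)\,.
\]
Hence $\cL_C\mu_k\le2^k\chi\mu_k$ and $\cL_F\mu_k\le-(\mu_{k+1}-\mu_{k-1})/6$. Since $\E\cL\mu_k=0$ and $\mu_{k-1}\le\chi\mu_k$, there is $K=K(k)\ge1$ such that
\[
\E\mu_{k+1}\le K\,\E[\chi\mu_k]\,.
\]

For $x>0$, let $W=\sum_{s_i>1/x}y_i$. Then $W\le\min\{1,2(1-M(x))\}$. H\"older's inequality with the weights $y_i$ gives
\[
\mu_k\le\mu_{k+1}^{1-1/k}\,,\qquad\chi\le\frac1x+W^{1-1/k}\mu_{k+1}^{1/k}\,.
\]
Therefore,
\begin{equation}\label{eq:absorb}
\E\mu_{k+1}\le\frac Kx\big(\E\mu_{k+1}\big)^{1-1/k}+K\,\E\big[W^{1/2}\mu_{k+1}\big]\,.
\end{equation}

Choose $\epsilon>0$ with $K\sqrt{6\epsilon}\le1/2$, then choose $X>0$ with $1-q(27X/8)<\epsilon$, and take $x=X/L$. By Lemma~\ref{lem:profile}, $1-\E M(x)\le2\epsilon$ for large $N$. By~\eqref{eq:conc},
\[
\PP(W>6\epsilon)\le2e^{-cN/L}\,,\qquad c=X\epsilon^2/72\,.
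\]
Since $\mu_{k+1}\le N^k$, inequality~\eqref{eq:absorb} yields
\[
\frac12\,\E\mu_{k+1}\le\frac{KL}{X}\big(\E\mu_{k+1}\big)^{1-1/k}+2KN^ke^{-cN/L}\,.
\]
The last term is at most $CL^k$. Young's inequality now gives $\E\mu_{k+1}\le CL^k$.
\end{proof}

\end{document}
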